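\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{\bf The eventual triviality of split Thue equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

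\begin{abstract}
A split family of Thue equations has the form
\[X\big(X-A_2(t)Y\big)\cdots\big(X-A_d(t)Y\big)\pm Y^d=\pm1,\]
where $d\ge3$, the $A_i$ are integer polynomials, and $t$ is an integer parameter. In 1993, Thomas conjectured that, if the $A_i$ are monic and $0<\deg A_2<\cdots<\deg A_d$, then for large $t$ the only solutions are the obvious ones. Thomas and Heuberger proved this under additional conditions. Ziegler found two counterexamples with $d=3$, and it has remained open whether there are others, in any degree.

We show that there are no others. The conjecture is true for every $d\ge4$, and for $d=3$ it fails exactly for Ziegler's two families, up to substitution and sign. The $A_i$ need not be monic. We determine the relevant unit group, pass to polynomial solutions using a theorem of Amoroso, Masser, and Zannier, and classify those solutions by means of a system of linear differential equations.

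\bigskip\noindent\textbf{Keywords:} parametrized Thue equations, Thomas's conjecture, fundamental units, specialization, function fields
\end{abstract}

\section{Trivial Solutions}
\label{sec1}

We begin with split families and with Thomas's conjecture that they eventually have only trivial solutions. Section \ref{sec2} describes the known nontrivial solutions and collects the tools that we need. Section \ref{sec3} states our results, which decide the conjecture for every family that it concerns. The proofs are gathered in Section \ref{sec4}. Throughout, $T$ is an indeterminate, $t$ is an integer substituted for it, and a prime denotes $d/dT$.

\begin{definition}
Let $d\ge3$ and $u\in\{1,-1\}$. Let $A_1,\ldots,A_d\in\Z[T]$ be distinct, and suppose that their differences are not all constant. Put
\[F(X,Y)=\prod_{i=1}^d(X-A_iY)+uY^d,\]
and let $F_t$ be the form obtained by setting $T=t$. The equations
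\begin{equation}\label{eq:thue}
F_t(x,y)=\pm1,\qquad (x,y)\in\Z^2,
\end{equation}
form a \emph{split family}. The \emph{trivial solutions} are $\pm(1,0)$ and $\pm(A_i(t),1)$, for $1\le i\le d$.
\end{definition}

\begin{definition}
A split family is \emph{increasing} if $A_1=0$ and $0<\deg A_2<\cdots<\deg A_d$.
\end{definition}

The condition $A_1=0$ is only a normalization, since we may replace $X$ by $X+A_1Y$.

\begin{example}
The equations $x(x-ty)(x-t^2y)(x-t^3y)+y^4=\pm1$ form an increasing family. Its trivial solutions are $\pm(1,0)$, $\pm(0,1)$, $\pm(t,1)$, $\pm(t^2,1)$, and $\pm(t^3,1)$.
\end{example}

\subsection{Thomas's conjecture}

For each large $t$, Thue's theorem \cite{Thue} says that (\ref{eq:thue}) has finitely many solutions. Thomas \cite{Thomas} predicted exactly what they are.

\begin{conjecture}[Thomas]\label{conj}
In an increasing family with $A_2,\ldots,A_d$ monic, (\ref{eq:thue}) has only the trivial solutions once $t$ exceeds an effectively computable bound.
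\end{conjecture}

Thomas proved this for $d=3$ under further hypotheses on $A_2$ and $A_3$. Heuberger \cite{Heu01} proved it for general $d$ under further conditions on the degrees of the $A_i$. Both use linear forms in logarithms. See \cite{Heu06} for a survey of these and many related results.

\subsection{Units}\label{subsec:units}

Fix a split family, and define
\[P(Z)=F(Z,1)=\prod_{i=1}^d(Z-A_i)+u\quad\text{and}\quad \Pi_i=\prod_{l\ne i}(A_i-A_l).\]
No $\Pi_i$ is constant. Substituting $Z=A_i+z$ turns $P(Z)=0$ into
\[z\prod_{l\ne i}\Big(1+\frac{z}{A_i-A_l}\Big)=-\frac{u}{\Pi_i}.\]
By Hensel's lemma, $P$ therefore has $d$ distinct roots $\alpha_1,\ldots,\alpha_d$ in the field $\Q((1/T))$, with $\alpha_i-A_i$ of negative degree. Similarly, for large $\abs t$, the specialized polynomial $P_t$ changes sign between the points $A_i(t)\pm2/\Pi_i(t)$. So it has $d$ distinct real roots
\begin{equation}\label{eq:roots}
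\alpha_i(t)=A_i(t)+o(1)\qquad(\abs t\to\infty).
\end{equation}

Define the rings
\[\OO=\Z[T][Z]/(P)\quad\text{and}\quad\OO_t=\Z[Z]/(P_t).\]
We will not need $P$ or $P_t$ to be irreducible. The elements $\eta_i=Z-A_i$ satisfy $\eta_1\cdots\eta_d=-u$, so they are units of $\OO$, and they specialize to units of $\OO_t$. Such units go back to Ankeny, Brauer, and Chowla \cite{ABC}, and they underlie the earlier work on split families \cite{Thomas,HLPT,Heu01}.

\begin{definition}
A \emph{product unit} of $\OO$ or of $\OO_t$ is an element $\pm\eta_1^{b_1}\cdots\eta_d^{b_d}$, with $b_i\in\Z$. A \emph{product solution} is a pair $(X,Y)\in\Z[T]^2$ such that $X-YZ$ is a product unit of $\OO$.
\end{definition}

The norm of $X-YZ$ is $\prod_k(X-\alpha_kY)=F(X,Y)$. Hence every product solution satisfies $F(X,Y)=\pm1$, and it gives a solution of (\ref{eq:thue}) for every $t$. The trivial solutions come from the product units $\pm1$ and $\pm\eta_i$.

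\section{Nontrivial Solutions}
\label{sec2}

\subsection{Two counterexamples}

Ziegler \cite{Ziegler} studied the cubic case over function fields and discovered that Conjecture \ref{conj} can fail. Here are his two examples, written for either sign $u$ and for any nonconstant $p\in\Z[T]$.

\begin{example}\label{ex:Z1}
Let $(A_1,A_2,A_3)=(0,\,p,\,up^4-2p)$, and let
\[(X,Y)=\big(u-p^3,\ p^8-3up^5+3p^2\big).\]
Reducing $Z^4$ modulo $P$ shows that $Z^4=(Z-p)(YZ-X)$ in $\OO$. So $X-YZ=-\eta_1^4\eta_2^{-1}$, and $(X,Y)$ is a product solution. For $u=1$ and $p(t)=2$, this is the identity $(-7)(-351)(-2071)+172^3=1$.
\end{example}

\begin{example}\label{ex:Z2}
Replace $p$ by $-p$ in Example \ref{ex:Z1}, and then translate $Z$ by $p$. We obtain the family $(A_1,A_2,A_3)=(0,\,p,\,up^4+3p)$, with the product solution
\[(X,Y)=\big(p^9+3up^6+4p^3+u,\ p^8+3up^5+3p^2\big).\]
\end{example}

These examples leave two questions, both recorded as open by Vukusic \cite{Vuk}. Are there other counterexamples with $d=3$? Is there any counterexample with $d\ge4$?

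\subsection{Specialization}

The nontrivial solutions above are identities in $T$. Amoroso, Masser, and Zannier explained why one should expect this. Let $\mathcal C$ be a smooth projective curve over $\Qb$, with function field $\F$. A subgroup $\Gamma\subseteq\Gm^d(\F)$ is \emph{constant-free} if, for each surjective homomorphism $\Gm^d\to\Gm$, the only constants in the image of $\Gamma$ are roots of unity. For a subvariety $V\subseteq\Gm^d$ defined over $\F$, and for all but finitely many $Q\in\mathcal C(\Qb)$, let $V_Q$ be the variety obtained by specializing a fixed system of equations for $V$.

\begin{theorem}[Theorem 1.2 of \cite{AMZ17}]\label{thm:AMZ}
Let $\Gamma\subseteq\Gm^d(\F)$ be finitely generated and constant-free, and let $V\subseteq\Gm^d$ be a subvariety defined over $\F$. Consider the points $Q\in\mathcal C(\Qb)$ such that, for some $\gamma\in\Gamma\setminus V$, the value $\gamma(Q)$ is defined and lies in $V_Q$. The heights of these points are bounded above, by an effectively computable constant.
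\end{theorem}

In \cite{AMZ21}, the same authors apply their method to families of norm form equations, with Thomas's equations in view. Under an index assumption on the units, they show that the solutions for large $t$ are specializations of solutions over $\Z[T]$. In \cite{AMZ26}, they obtain polynomial bounds for the solutions without that assumption. To decide Conjecture \ref{conj} along these lines, we must control the units for every family and, above all, find the polynomial solutions.

\subsection{Laurent series}

For $f,g\in\C((1/T))$, we write $f=O(T^\nu)$ if $\deg f\le\nu$, and $f\sim g$ if $\deg(f-g)<\deg g$. If $f=O(T^\nu)$, then $f'=O(T^{\nu-1})$. If $f\ne0$, then
\[f'/f=(\deg f)/T+O(T^{-2}).\]
We will also use the following observation.

\begin{lemma}\label{lem:log}
Suppose $f\ne0$ and $f'/f=O(T^{-\nu-1})$, with $\nu\ge1$. Then $f=k(1+\vartheta)$, where $k\in\C^*$ and $\vartheta=O(T^{-\nu})$. If $f'\ne0$, then $\vartheta'\sim f'/f$.
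\end{lemma}

Indeed, $\deg f=0$, so $f=k(1+\vartheta)$ with $\deg\vartheta<0$, and then $f'/f=\vartheta'/(1+\vartheta)$.

Several of our arguments end by noting that a polynomial which is $O(T^{-1})$ must vanish.

\section{Theorems}
\label{sec3}

Our main result answers both questions from Section \ref{sec2}.

\begin{theorem}\label{thm:main}
For every increasing family, there is an effectively computable $t_0$ such that the following holds for all integers $t$ with $\abs t\ge t_0$.
\begin{enumerate}
\item[(a)] If $d\ge4$, then (\ref{eq:thue}) has only the trivial solutions.
\item[(b)] If $d=3$, then (\ref{eq:thue}) has only the trivial solutions, unless
\[A_3=uA_2^4-2A_2\quad\text{or}\quad A_3=uA_2^4+3A_2.\]
In these two cases, the nontrivial solutions are exactly $\pm\big(X(t),Y(t)\big)$, where $(X,Y)$ is given in Example \ref{ex:Z1} or Example \ref{ex:Z2}, respectively, with $p=A_2$.
\end{enumerate}
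\end{theorem}

The proof has three ingredients that hold for all split families. The first says that the $\eta_i$ are eventually fundamental.

\begin{theorem}\label{thm:units}
In any split family, if $\abs t$ exceeds an effectively computable bound, then every unit of $\OO_t$ is a product unit.
\end{theorem}

Once this is known, the method of \cite{AMZ17,AMZ21} yields the second.

\begin{theorem}\label{thm:stable}
A split family has finitely many product solutions. If $\abs t$ exceeds an effectively computable bound, then every solution of (\ref{eq:thue}) is the value at $t$ of a product solution.
\end{theorem}

The third is the key to the classification. Differential equations have long been used in Diophantine problems over function fields; see, for example, Osgood \cite{Osgood}. Here we obtain $d$ \emph{linear} equations in the two unknowns $X$ and $Y$. For $i\ne l$, put
\[\lambda_{il}=\lambda_{li}=\frac{(A_i-A_l)'}{A_i-A_l}.\]

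\begin{theorem}\label{thm:ode}
Let $(X,Y)$ be a product solution of a split family, with $X-YZ=\pm\prod_i\eta_i^{b_i}$. Define
\[L_i=X-A_iY\quad\text{and}\quad w_i=\sum_{l\ne i}(b_l-b_i)\lambda_{il}.\]
Then, for $1\le i\le d$,
\begin{equation}\label{eq:ode}
L_i'-w_iL_i=-\frac{duY'}{\Pi_i}.
\end{equation}
\end{theorem}

For an increasing family, these equations force $\deg Y<4\deg A_d$. The integrality of the $b_i$ then leaves only four patterns of degrees, three with $d=3$ and one with $d=4$. Just one of them occurs.

\begin{theorem}\label{thm:poly}
The product solutions of an increasing family are $\pm(1,0)$ and $\pm(A_i,1)$, together with $\pm(X,Y)$ for the families in Examples \ref{ex:Z1} and \ref{ex:Z2}.
\end{theorem}

Some hypothesis on the degrees is needed here.

\begin{example}
The family $(A_1,A_2,A_3)=(0,T,-T)$, with $u=1$, is $x^3-t^2xy^2+y^3=\pm1$. It has the nontrivial solution $(1,t^2)$. Theorems \ref{thm:units}, \ref{thm:stable}, and \ref{thm:ode} apply to such families, but we do not classify their product solutions.
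\end{example}

\section{Proofs}
\label{sec4}

We prove Theorems \ref{thm:units} through \ref{thm:poly} in turn and leave Theorem \ref{thm:main} for last. The proofs of Theorems \ref{thm:ode} and \ref{thm:poly} do not depend on the first two subsections.

\subsection{Proof of Theorem \ref{thm:units}}\label{pf:units}

Here $o(1)$ refers to $\abs t\to\infty$. All estimates are effective and independent of the unit under consideration. For $\beta\in\OO_t$, let $\beta^{(k)}$ be its value at $Z=\alpha_k(t)$. For large $\abs t$ and $i\ne k$, put $\rho_{ik}=\abs{A_i(t)-A_k(t)}\ge1$. By (\ref{eq:roots}),
\begin{equation}\label{eq:sizes}
\abs{\eta_i^{(k)}}=(1+o(1))\rho_{ik},\qquad
\Delta_k:=\prod_{i\ne k}\big(\alpha_k(t)-\alpha_i(t)\big)=\pm(1+o(1))\prod_{i\ne k}\rho_{ik}.
\end{equation}

\step{Step 1: Reducing a unit.} This step is in the spirit of the reduction of divisors on graphs \cite{BN}. Let $N$ be the $d\times d$ matrix with entries $N_{ki}=\log\abs{\eta_i^{(k)}}$. Its row sums vanish because $\prod_i\eta_i=-u$, and its column sums vanish because each $\eta_i$ is a unit. The matrix $-N/\log\abs t$ tends to the Laplacian of the graph on $\{1,\ldots,d\}$ with edge weights $\deg(A_i-A_k)$. The edges of positive weight connect this graph, since the differences are not all constant. So for large $\abs t$, the matrix $N$ has rank $d-1$, and its image consists of all vectors with coordinate sum zero.

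Let $\beta$ be a unit, and let $\eps=1/(6d)$. Define
\[s_1=\log\abs{\beta^{(1)}}+(d-1)\log\eps,\qquad s_k=\log\abs{\beta^{(k)}}-\log\eps\quad(k\ge2).\]
These numbers sum to zero, so $\mathbf s=N\boldsymbol\xi$ for a real vector $\boldsymbol\xi$ with $\xi_1=0$. Multiplying $\beta$ by $\eta_i$, for $i\ge2$, adds $1$ to $\xi_i$. After multiplying by a product unit and renumbering the indices $2,\ldots,d$, we may therefore assume that
\[0=\xi_1\ge\xi_2\ge\cdots\ge\xi_d>-1.\]
Then
\[s_k=\sum_{i\ne k}N_{ki}(\xi_i-\xi_k)\le\sum_{i<k}\log\rho_{ik}+o(1),\]
and hence
\begin{equation}\label{eq:reduced}
\abs{\beta^{(1)}}\le2\eps^{1-d},\qquad\abs{\beta^{(k)}}\le2\eps\prod_{i<k}\rho_{ik}\quad(k\ge2).
\end{equation}

\step{Step 2: A reduced unit has small degree.} Represent $\beta$ by $\varphi\in\Z[Z]$, with $\deg\varphi<d$. For $\gamma\in\OO_t$, put
\[\ell(\gamma)=\sum_{k=1}^d\frac{\gamma^{(k)}}{\Delta_k}.\]
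By Lagrange interpolation, $\ell(\gamma)$ is the coefficient of $Z^{d-1}$ in the representative of $\gamma$ of degree less than $d$. In particular, it is an integer.

For $1\le m\le d$, let $\theta_m=\prod_{i>m}\eta_i$. We estimate the $k$th term of $\ell(\beta\theta_m)$ using (\ref{eq:sizes}) and (\ref{eq:reduced}). If $k\le m$, then
\[\Big|\frac{\theta_m^{(k)}}{\Delta_k}\Big|=(1+o(1))\prod_{i\le m,\ i\ne k}\rho_{ik}^{-1}.\]
So the term is at most $3\eps$ in absolute value when $2\le k\le m$, and at most $3\eps^{1-d}\prod_{2\le i\le m}\rho_{i1}^{-1}$ when $k=1$. If $k>m$, then
\[\abs{\theta_m^{(k)}}=\prod_{i\le m}\abs{\eta_i^{(k)}}^{-1}\le1+o(1),\]
and the term is again at most $3\eps$. Together, the terms with $k\ge2$ contribute less than $1/2$.

Let $r<d$ be the largest index such that $A_i-A_1$ is constant for all $i\le r$. For $m>r$, the term with $k=1$ is $o(1)$, and so $\ell(\beta\theta_m)=0$. If $\deg\varphi\le m-1$, then $\ell(\beta\theta_m)$ is the coefficient of $Z^{m-1}$ in $\varphi$. Taking $m=d,d-1,\ldots,r+1$ in succession gives $\deg\varphi<r$. When $r=1$, as in every increasing family, this already shows that $\beta=\pm1$.

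\step{Step 3: Constant differences.} Let $G(z)=\varphi(A_1(t)+z)\in\Z[z]$. By (\ref{eq:reduced}), its values at the $r$ points $\alpha_k(t)-A_1(t)$, $k\le r$, are bounded. These points tend to distinct integers, and $\deg G<r$. So $G$ belongs to a finite set that is independent of $t$ and $\beta$.

Let $G_0$ be the leading coefficient of $G$. Up to sign, the norm of $\beta$ is the value at $T=t$ of the polynomial
\[G_0^d\prod_{\zeta}\Big(\prod_{i=1}^d(\zeta+A_1-A_i)+u\Big),\]
where $\zeta$ runs over the complex roots of $G$, with multiplicity. The factor for $\zeta$ equals $u$ if $\zeta=A_i-A_1$ for some $i$, and otherwise it is nonconstant. The norm is $\pm1$. So for large $\abs t$, every root has the form $A_i-A_1$, and $G_0=\pm1$. Thus $\beta$ is a product unit. \qed

\subsection{Proof of Theorem \ref{thm:stable}}

Let $\F=\Qb(T,\alpha_1,\ldots,\alpha_d)$, and let $\mathcal C$ be the corresponding curve. For $\beta\in\OO$, write $\beta(\alpha_k)$ for its value at $Z=\alpha_k$. Define the finitely generated group
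\[\Gamma=\big\{\big(\beta(\alpha_1),\ldots,\beta(\alpha_d)\big):\ \beta\text{ a product unit of }\OO\big\}.\]
A monomial in the coordinates of an element of $\Gamma$ lies in $\Q((1/T))$, and both it and its inverse are integral over $\Z[T]$. If it is constant, it must therefore be $\pm1$. So $\Gamma$ is constant-free. Let $V\subseteq\Gm^d$ be defined by
\[\det\begin{pmatrix}1&1&1\\ \alpha_1&\alpha_2&\alpha_k\\ z_1&z_2&z_k\end{pmatrix}=0\qquad(3\le k\le d).\]
Its $\F$-points are the points of $\Gm^d$ of the form $(X-\alpha_kY)_k$, with $X,Y\in\F$.

Suppose that $\abs t$ is large and that $(x,y)$ solves (\ref{eq:thue}). Then $x-yZ$ has norm $\pm1$, so it is a unit of $\OO_t$. By Theorem \ref{thm:units}, it is the specialization of a product unit $\beta\in\OO$. Let $\gamma\in\Gamma$ correspond to $\beta$, and choose $Q\in\mathcal C(\Qb)$ with $T(Q)=t$. The $\alpha_k$ are regular at $Q$, and their values are the roots of $P_t$. Hence
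\[\gamma(Q)=\big(x-\alpha_k(Q)y\big)_k\in V_Q.\]
The height of $Q$ tends effectively to infinity with $\abs t$, so Theorem \ref{thm:AMZ} gives $\gamma\in V$. The representative of $\beta$ of degree less than $d$ in $Z$ thus agrees with a linear polynomial at the $d$ points $\alpha_k$. It follows that $\beta=X-YZ$ with $X,Y\in\Z[T]$, and that $(x,y)=(X(t),Y(t))$.

For finiteness, fix one large $t$. The kernel of the matrix $N$ in Section \ref{pf:units} is spanned by $(1,\ldots,1)$, and $\prod_i\eta_i=-u$. So a product unit of $\OO$ is determined, up to sign, by its specialization. The form $F_t$ has at least three distinct linear factors, so (\ref{eq:thue}) has finitely many solutions by Thue's theorem. \qed

\subsection{Proof of Theorem \ref{thm:ode}}

Let $\alpha$ be any of the roots $\alpha_k$. In this proof, write $\eta_i=\alpha-A_i$ and $\beta=X-\alpha Y$, and put $S=\sum_i1/\eta_i$. Differentiating $\prod_i\eta_i=-u$ gives
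\[\sum_i\frac{\eta_i'}{\eta_i}=0,\qquad\text{that is,}\qquad\alpha'S=\sum_l\frac{A_l'}{\eta_l}.\]
Since $\eta_l-\eta_i=A_i-A_l$, we get
\[S\,\frac{\eta_i'}{\eta_i}=\sum_{l\ne i}\frac{A_l'-A_i'}{\eta_i\eta_l}=\sum_{l\ne i}\lambda_{il}\Big(\frac1{\eta_l}-\frac1{\eta_i}\Big).\]
Multiplying by $b_i$ and summing over $i$ yields $S\beta'/\beta=\sum_iw_i/\eta_i$.

Now $\beta=L_i-\eta_iY$ for every $i$, and $\sum_iw_i=0$. Therefore
\[S\beta'=\sum_i\frac{L_i'-\eta_i'Y-\eta_iY'}{\eta_i}=\sum_i\frac{L_i'}{\eta_i}-dY'
\quad\text{and}\quad
\beta\sum_i\frac{w_i}{\eta_i}=\sum_i\frac{w_iL_i}{\eta_i},\]
and these two expressions are equal. The partial fraction expansion of $1/\prod_i(Z-A_i)$, evaluated at $\alpha$, gives $1=-u\sum_i1/(\Pi_i\eta_i)$. Hence
\[\sum_i\frac{1}{\alpha-A_i}\Big(L_i'-w_iL_i+\frac{duY'}{\Pi_i}\Big)=0.\]
After clearing denominators, the left side is a polynomial in $\alpha$ of degree less than $d$, and it vanishes at all $d$ roots of $P$. So it vanishes identically, and each expression in parentheses is zero. \qed

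\subsection{Proof of Theorem \ref{thm:poly}}

Let $(X,Y)$ be a product solution of an increasing family, and use the notation of Theorem \ref{thm:ode}. We have
\begin{equation}\label{eq:prod}
L_1\cdots L_d=\pm1-uY^d.
\end{equation}
In particular, $X$ and $Y$ are coprime in $\Q[T]$. If $Y=0$, then $X=\pm1$. If $Y$ is a nonzero constant, then $L_1$ and $L_2$ are not both constant, so both sides of (\ref{eq:prod}) vanish, and $(X,Y)=\pm(A_i,1)$ for some $i$. From now on, assume that
\[n=\deg Y\ge1.\]
Put $a_1=0$ and $a_i=\deg A_i$ for $i\ge2$. Also put
\[\delta_{il}=\deg(A_i-A_l)=a_{\max(i,l)}\quad(i\ne l),\qquad D_i=\deg\Pi_i,\qquad E_i=ia_i+\sum_{l>i}a_l.\]

\step{Step 1: Behavior at infinity.} Choose $j$ with $\deg L_j$ minimal. For $i\ne j$, let $B_i=A_j-A_i$, so that $L_i=L_j+B_iY$ and $\deg L_i\ge n+\delta_{ij}$. By (\ref{eq:prod}), the degrees of the $L_i$ sum to $dn$, and so $\deg L_j\le n-D_j<n$. Hence $L_i\sim B_iY$ for $i\ne j$. Since $\prod_{i\ne j}B_i=\Pi_j$, equation (\ref{eq:prod}) now gives $L_j/Y\sim-u/\Pi_j$.

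Define integers $c_j=b_j-1$ and $c_i=b_i$ for $i\ne j$. For $i\ne j$, put
\[v_i=w_i-\lambda_{ij}=\sum_{l\ne i}(c_l-c_i)\lambda_{il}.\]
Write $L_i=B_iY(1+x_i)$, where $x_i=L_j/(B_iY)\sim-u/(\Pi_jB_i)$. Dividing (\ref{eq:ode}) by $L_i$, we obtain
\begin{equation}\label{eq:v}
v_i=\frac{Y'}{Y}+\sigma_i+\tau_i\qquad(i\ne j),
\end{equation}
where
\begin{equation}\label{eq:err}
\sigma_i=\frac{x_i'}{1+x_i}\sim\frac{u(D_j+\delta_{ij})}{T\,\Pi_jB_i}
\quad\text{and}\quad
\tau_i=\frac{duY'}{\Pi_iL_i}\sim\frac{dun}{T\,\Pi_iB_i}.
\end{equation}

Let $\Lambda_i=\sum_{l\ne i}(c_l-c_i)\delta_{il}$. Comparing coefficients of $1/T$ in (\ref{eq:v}) gives $\Lambda_i=n$ for $i\ne j$. The $\Lambda_i$ sum to zero, so $\Lambda_j=-(d-1)n$. To solve these equations, define the integers
\[g_i=c_{i+1}-c_i\quad\text{and}\quad m_i=\sum_{l\le i}(c_l-c_i).\]
Then $m_1=0$ and $\Lambda_i=a_im_i+\sum_{l>i}a_l(c_l-c_i)$. It follows that, for $1\le i<d$,
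\begin{equation}\label{eq:rec}
m_{i+1}=m_i-ig_i\quad\text{and}\quad\Lambda_{i+1}-\Lambda_i=(a_{i+1}-a_i)m_i-g_iE_{i+1}.
\end{equation}

\step{Step 2: Reduction to $j=1$.} Suppose that $j\ge3$. Applying (\ref{eq:rec}) for $i=1,\ldots,j-1$ gives
\[g_1=\cdots=g_{j-2}=0\quad\text{and}\quad g_{j-1}E_j=dn.\]
So $c_1=\cdots=c_{j-1}\ne c_j$, and
\[v_1-v_2=\sum_{l\ge j}(c_l-c_1)(\lambda_{1l}-\lambda_{2l}).\]
Here $\lambda_{1l}-\lambda_{2l}\sim(A_2/A_l)'$ has degree $a_2-a_l-1$. The $a_l$ are strictly increasing, so $v_1-v_2$ has degree exactly $a_2-a_j-1$. But (\ref{eq:v}) and (\ref{eq:err}) give $v_1-v_2=O(T^{-a_j-1})$, a contradiction.

If $j=2$, translate $Z$ by $A_2$ and exchange the first two indices. This produces the increasing family $(0,-A_2,A_3-A_2,\ldots,A_d-A_2)$, with the product solution $(X-A_2Y,Y)$, and now $j=1$. This operation takes Example \ref{ex:Z1} (with $-p$ in place of $p$) to Example \ref{ex:Z2}, and it is its own inverse. So it suffices to assume that $j=1$ and to show that we are in Example \ref{ex:Z1}.

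\step{Step 3: The degrees of the $A_i$.} Taking $i=1$ in (\ref{eq:rec}) gives
\[m_2=c_1-c_2=dn/E_2.\]
For $i\ge2$, it gives $g_iE_{i+1}=(a_{i+1}-a_i)m_i$. Since $E_{i+1}-E_i=i(a_{i+1}-a_i)$, we find that $m_{i+1}E_{i+1}=m_iE_i$. Thus $m_i=dn/E_i$ for all $i\ge2$. Consequently $m_2,\ldots,m_d$ and $g_2,\ldots,g_{d-1}$ are \emph{positive} integers, and
\begin{equation}\label{eq:deg}
a_d=\frac{n}{m_d},\qquad m_i=m_{i+1}+ig_i,\qquad a_{i+1}-a_i=\frac{dn\,g_i}{m_im_{i+1}}\qquad(2\le i<d).
\end{equation}
Abbreviate $m=m_d$ and $g=g_{d-1}$. Then
\begin{equation}\label{eq:second}
m_{d-1}=m+(d-1)g\quad\text{and}\quad a_{d-1}=\frac{n(m-g)}{m\,m_{d-1}},
\end{equation}
so $1\le g<m$. We also record that $D_i\ge D_1$ for all $i$, and that $D_1+a_2=E_2$. Hence (\ref{eq:v}) and (\ref{eq:err}) imply
\begin{equation}\label{eq:close}
v_i-Y'/Y=O(T^{-D_1-a_i-1})=O(T^{-E_2-1})\qquad(i\ge2).
\end{equation}

\step{Step 4: The bound $m\le3$.} For $f\in\Q[T][Z]$, define
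\[M(f)=\sum_if(A_i)w_i=\sum_{i<l}(b_l-b_i)(A_i-A_l)'\,\frac{f(A_i)-f(A_l)}{A_i-A_l}.\]
The second expression shows that $M(f)$ is a polynomial in $T$. Equation (\ref{eq:ode}) reads
\[X'-\Big(A_i-\frac{du}{\Pi_i}\Big)Y'-w_iX+(w_iA_i-A_i')Y=0.\]
Suppose that
\begin{equation}\label{eq:orth}
\sum_if(A_i)=0\quad\text{and}\quad\sum_if(A_i)\Big(A_i-\frac{du}{\Pi_i}\Big)=0.
\end{equation}
Multiplying the $i$th equation by $f(A_i)$ and summing then eliminates $X'$ and $Y'$, leaving
\[X\,M(f)=Y\Big(M(Zf)-\sum_if(A_i)A_i'\Big).\]
As $X$ and $Y$ are coprime, $Y$ divides $M(f)$.

To find a suitable $f$, start with
\[\Phi(Z)=\sum_{i<l}(A_i-A_l)^2(Z-A_i)(Z-A_l).\]
For any polynomial $\psi(Z)$, grouping terms by triples of indices gives
\[\sum_k\Phi(A_k)\psi(A_k)=\sum_{i<l<k}(A_i-A_l)^2(A_i-A_k)^2(A_l-A_k)^2\,\psi[A_i,A_l,A_k],\]
where the brackets denote a second divided difference. Therefore $\sum_k\Phi(A_k)=\sum_k\Phi(A_k)A_k=0$. Moreover, if $\psi$ has degree less than $d$, then $\sum_k\psi(A_k)/\Pi_k$ is its coefficient of $Z^{d-1}$. So for $d\ge4$, the polynomial $f=\Phi$ satisfies (\ref{eq:orth}). For $d=3$, take
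\[f=\Phi+3u(3Z-A_1-A_2-A_3).\]
This satisfies (\ref{eq:orth}) because both $\sum_k\Phi(A_k)/\Pi_k$ and $\sum_k(3A_k-A_1-A_2-A_3)A_k$ equal $\sum_{i<l}(A_i-A_l)^2$.

We now compute the degree of $M(f)$. Let $e=3a_d+a_{d-1}$. For $k<d$, the terms of $\Phi$ with $l=d$ dominate, and
\[f(A_k)=A_d^3\sum_{i<d}(A_i-A_k)+O(T^{e-1}).\]
Also, $f(A_d)=O(T^{2a_d+2a_{d-1}})$. So, up to errors that are $O(T^{e-1})$,
\[f(A_k)=\begin{cases}A_d^3A_{d-1}&\text{if }k\le d-2,\\ -(d-2)A_d^3A_{d-1}&\text{if }k=d-1,\\ 0&\text{if }k=d.\end{cases}\]
Write $w_k=\omega_k/T+O(T^{-2})$. Then $\sum_k\omega_k=0$, and $\omega_k=n+a_k>0$ for $k\ge2$, by (\ref{eq:v}). Thus
\[\sum_{k\le d-2}\omega_k-(d-2)\omega_{d-1}=-\omega_d-(d-1)\omega_{d-1}\ne0,\]
and $M(f)$ is nonzero, of degree $e-1$. Since $Y$ divides it, $n<4a_d$. By (\ref{eq:deg}), $m\le3$, and we conclude that
\[(m,g)\in\{(2,1),\ (3,1),\ (3,2)\}.\]

\step{Step 5: The case $d\ge5$.} For the moment, assume only that $d\ge4$, and let $\tilde g=g_{d-2}\ge1$. By (\ref{eq:deg}) and (\ref{eq:second}), the inequality $a_{d-2}>0$ is equivalent to
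\[(m-g)\big(m+(d-1)g+(d-2)\tilde g\big)>dm\tilde g.\]
For $(m,g)=(2,1)$, this says that $d+1>(d+2)\tilde g$. For $(m,g)=(3,2)$, it says that $2d+1>(2d+2)\tilde g$. Both are false. For $(m,g)=(3,1)$, it says that $2d+4>(d+4)\tilde g$, which forces $\tilde g=1$. Hence
\begin{equation}\label{eq:top}
(m_{d-2},m_{d-1},m_d)=(2d,\ d+2,\ 3),\qquad(a_{d-2},a_{d-1},a_d)=\Big(\frac{n}{6(d+2)},\ \frac{2n}{3(d+2)},\ \frac n3\Big).
\end{equation}
If $d\ge5$, we may apply (\ref{eq:deg}) once more:
\[a_{d-2}-a_{d-3}=\frac{n\,g_{d-3}}{2\big(2d+(d-3)g_{d-3}\big)}\ge\frac{n}{6(d-1)}>a_{d-2}.\]
This contradicts $a_{d-3}>0$.

\step{Step 6: The case $d=4$.} Write $(A_2,A_3,A_4)=(p,q,r)$. By (\ref{eq:top}), their degrees are $a$, $4a$, and $12a$, where $a=a_2$, and so $E_2=18a$. Up to an additive constant, $(c_1,c_2,c_3,c_4)=(8,0,1,2)$. Therefore
\[v_2=8\lambda_{12}+\lambda_{23}+2\lambda_{24},\qquad v_3=7\lambda_{13}-\lambda_{23}+\lambda_{34},\qquad v_4=6\lambda_{14}-2\lambda_{24}-\lambda_{34}.\]
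So $(v_3+v_4-2v_2)/4$ is the logarithmic derivative of
\[q\,p^{-4}(1-p/q)^{-3/4}(1-p/r)^{-3/2},\]
where the fractional powers are binomial series. By (\ref{eq:close}) and Lemma \ref{lem:log}, this product equals $k(1+O(T^{-18a}))$ for some $k\in\C^*$. Since $p/r=O(T^{-11a})$, we get
\[q(1-p/q)^{-3/4}=kp^4+O(T^{-7a}).\]
Expanding the left side gives
\[kp^4-q-\frac34\,p=\frac{21}{32}\cdot\frac{p^2}{q}+O(T^{-5a}).\]
The left side is a polynomial, while the right side is nonzero of degree $-2a$. This is impossible.

\step{Step 7: The case $d=3$.} Write $(A_2,A_3)=(p,q)$ and $h=m_2=m+2g$. Up to an additive constant, $(c_1,c_2,c_3)=(h,0,g)$. By (\ref{eq:deg}) and (\ref{eq:second}), $a_3/a_2=h/(m-g)$. We have
\[v_2=h\lambda_{12}+g\lambda_{23}\quad\text{and}\quad v_3=(h-g)\lambda_{13}-g\lambda_{23},\]
so $v_3-v_2$ is the logarithmic derivative of $q^{m-g}p^{-h}(1-p/q)^{-2g}$.

This time we need the leading term of the error. Note that $\Pi_1B_2=-p^2q$ and $\Pi_2B_2\sim p^2q$, and that $E_2=\deg(p^2q)$ and $3n=hE_2$. So (\ref{eq:err}) gives
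\[v_2-\frac{Y'}{Y}=\sigma_2+\tau_2\sim\frac{u(h-1)E_2}{T\,p^2q}.\]
By (\ref{eq:close}), $v_3-Y'/Y$ has smaller degree. Hence $v_3-v_2\sim\big(u(h-1)/(p^2q)\big)'$, and Lemma \ref{lem:log} yields
\begin{equation}\label{eq:cubic}
q^{m-g}(1-p/q)^{-2g}=kp^h(1+\vartheta),\qquad k\in\C^*,\qquad\vartheta\sim\frac{u(h-1)}{p^2q}.
\end{equation}
We examine the three possibilities for $(m,g)$.

\medskip\noindent\emph{Suppose $(m,g)=(3,2)$.} Then $h=7$, and $p$ and $q$ have degrees $a$ and $7a$, for some $a$. Equation (\ref{eq:cubic}) becomes
\[q+4p-kp^7=kp^7\vartheta+O(T^{-5a}).\]
The right side is nonzero of degree $-2a$, which is impossible for a polynomial.

\medskip\noindent\emph{Suppose $(m,g)=(3,1)$.} Then $h=5$, and $p$ and $q$ have degrees $2a$ and $5a$, for some positive integer $a$. Choose $y\in\C((1/T))$ with $y^2=p$. Taking a square root in (\ref{eq:cubic}) gives, for some $\kappa\in\C^*$,
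\[q+p+\frac{p^2}{q}=\kappa y^5+O(T^{-4a}).\]
In particular, $q=\kappa y^5(1+O(T^{-3a}))$. So the polynomial $W=q+p$ satisfies
\begin{equation}\label{eq:W}
W=\kappa y^5-\kappa^{-1}y^{-1}+O(T^{-4a}).
\end{equation}
As in Davenport's estimate for $f^3-g^2$ \cite{Dav}, we remove the main term by differentiating:
\[2pW'-5p'W=12\kappa^{-1}y'+O(T^{-2a-1}).\]
The left side is a polynomial. Hence $y=s+O(T^{-2a})$, where $s$ is the polynomial part of $y$. Then $p-s^2=O(T^{-a})$, so $p=s^2$ and $y=s$. Now (\ref{eq:W}) says that the polynomial $W-\kappa s^5$ is nonzero of degree $-a$, which is again impossible.

\medskip\noindent\emph{Suppose $(m,g)=(2,1)$.} Then $h=4$, and $p$ and $q$ have degrees $a$ and $4a$, for some $a$. Equation (\ref{eq:cubic}) becomes
\[q+2p-kp^4=3(uk-1)\frac{p^2}{q}+O(T^{-2a-1}).\]
Both sides must vanish, so $k=u$ and $q=up^4-2p$. This is the family of Example \ref{ex:Z1}. Finally, $(b_1,b_2,b_3)=(5,0,1)$ up to an additive constant, so
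\[X-YZ=\pm\eta_1^5\eta_3=\pm\eta_1^4\eta_2^{-1}.\]
Thus $(X,Y)$ is the solution of that example, up to sign. \qed

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:stable}, when $\abs t$ exceeds an effectively computable bound, the solutions of (\ref{eq:thue}) are exactly the values at $t$ of the product solutions. Theorem \ref{thm:poly} lists these. In Examples \ref{ex:Z1} and \ref{ex:Z2}, we have $\abs{Y(t)}>1$ for large $\abs t$, so the additional solutions are indeed nontrivial. \qed

\begin{thebibliography}{99}

\bibitem{AMZ17} F.~Amoroso, D.~Masser, and U.~Zannier. Bounded height in pencils of finitely generated subgroups. \emph{Duke Math. J.}, 166:2599--2642, 2017. arXiv:1509.04963.

\bibitem{AMZ21} F.~Amoroso, D.~Masser, and U.~Zannier. Pencils of norm form equations and a conjecture of Thomas. \emph{Mathematika}, 67:897--916, 2021.

\bibitem{AMZ26} F.~Amoroso, D.~Masser, and U.~Zannier. Pencils of norm form equations and a conjecture of Thomas, II. arXiv:2609.09995, 2026.

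\bibitem{ABC} N.~C. Ankeny, R.~Brauer, and S.~Chowla. A note on the class-numbers of algebraic number fields. \emph{Amer. J. Math.}, 78:51--61, 1956.

\bibitem{BN} M.~Baker and S.~Norine. Riemann--Roch and Abel--Jacobi theory on a finite graph. \emph{Adv. Math.}, 215:766--788, 2007.

\bibitem{Dav} H.~Davenport. On $f^3(t)-g^2(t)$. \emph{Norske Vid. Selsk. Forh. (Trondheim)}, 38:86--87, 1965.

\bibitem{HLPT} F.~Halter-Koch, G.~Lettl, A.~Peth\H{o}, and R.~F. Tichy. Thue equations associated with Ankeny--Brauer--Chowla number fields. \emph{J. London Math. Soc. (2)}, 60:1--20, 1999.

\bibitem{Heu01} C.~Heuberger. On a conjecture of E.~Thomas concerning parametrized Thue equations. \emph{Acta Arith.}, 98:375--394, 2001.

\bibitem{Heu06} C.~Heuberger. Parametrized Thue equations: a survey. \emph{RIMS K\^oky\^uroku}, 1511:82--91, 2006.

\bibitem{Osgood} C.~F. Osgood. An effective lower bound on the ``Diophantine approximation'' of algebraic functions by rational functions. \emph{Mathematika}, 20:4--15, 1973.

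\bibitem{Thomas} E.~Thomas. Solutions to certain families of Thue equations. \emph{J. Number Theory}, 43:319--369, 1993.

\bibitem{Thue} A.~Thue. \"Uber Ann\"aherungswerte algebraischer Zahlen. \emph{J. Reine Angew. Math.}, 135:284--305, 1909.

\bibitem{Vuk} I.~Vukusic. On a cubic family of Thue equations involving Fibonacci numbers and powers of two. arXiv:2107.03097, 2021.

\bibitem{Ziegler} V.~Ziegler. Thomas' conjecture over function fields. \emph{J. Th\'eor. Nombres Bordeaux}, 19:289--309, 2007.

\end{thebibliography}
\end{document}
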